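\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LS}{\Lambda_S}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[Blanchfield forms and the clasp number]
{Blanchfield forms and the clasp number:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawauchi bounded the 4-dimensional clasp number of two links from below by the
difference of the ranks of their Alexander modules. Borodzik, Friedl and Powell
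showed that when this bound is attained, the difference of the Blanchfield forms
is metabolic. We give a short proof of both results, using only Poincar\'e
duality, standard exact sequences and elementary algebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The rank bound on the clasp number}
Consider two links $L=L_1\cup\dots\cup L_m$ and $J=J_1\cup\dots\cup J_m$ in
$S^3$. An \emph{immersed concordance} between them consists of oriented, properly
immersed annuli $A_1,\dots,A_m$ in $S^3\times I$, with
$\partial A_i=L_i\times\{0\}\cup -J_i\times\{1\}$, whose union has no
singularities other than transverse double points. The least possible number of
double points is the \emph{4-dimensional clasp number} $c(L,J)$.

We work with the rings
\[
\Lambda=\Z[t_1^{\pm1},\dots,t_m^{\pm1}],\qquad
\LS=\Lambda[(t_1-1)^{-1},\dots,(t_m-1)^{-1}]
\]
and their quotient field $\Omega$, all with the involution
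$\overline{t_i}=t_i^{-1}$. Let $X_L$ be the exterior of $L$, and let
$\beta(L)=\dim_\Omega H_1(X_L;\Omega)$ be the rank of the Alexander module. The
Blanchfield form
\[
\Bl_L\colon \hat tH_1(X_L;\LS)\times \hat tH_1(X_L;\LS)\to\Omega/\LS
\]
is recalled in Section~\ref{sec:def}. A sesquilinear form $\lambda$ is called
\emph{metabolic} if some submodule $K$ coincides with
$K^\perp=\{y\mid\lambda(x,y)=0\text{ for all }x\in K\}$, and such a $K$ is a
\emph{metabolizer}. Our aim is to reprove the following result of Borodzik, Friedl
and Powell \cite[Theorem~1.1]{BFP16}.

\begin{theorem}\label{thm:main}
Any two $m$-component links $L$ and $J$ satisfy
$|\beta(L)-\beta(J)|\le c(L,J)$. If equality holds, then $\Bl_L\oplus-\Bl_J$ is
metabolic.
\end{theorem}

The inequality is due to Kawauchi \cite{Ka14}, and the case $c(L,J)=0$ of the
second assertion is due to Hillman \cite[Theorem~2.4]{Hi12}. Among related results,
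Kim \cite{Ki15} extended Hillman's theorem to $1$-solvable cobordisms, and
Cimasoni, Conway and Simian \cite{CCS26} recently gave a version over $\Lambda$
for embedded concordances. Conway, Nagel and Toffoli \cite{CNT20} proved an
analogue of the inequality for multivariable signatures and nullities.

\subsection{Comparison with the original proof}
The only proof of the second assertion known to us is the one in \cite{BFP16}. It
studies the exterior $W$ of an immersed concordance with $c$ double points, whose
boundary is made of $X_L$, $X_J$ and a plumbed $3$-manifold $P$. The integral
homology of $P$ and $W$ and the Reidemeister torsion of $P$ are computed, and
then the dimensions in the exact sequence of $(W,\partial W)$ over $\Omega$ are
determined. The metabolizer is obtained by quoting an argument from
\cite[p.~40]{Hi12}, which is written out in \cite[Section~5.1]{Ki15}.

From \cite{BFP16} we keep the manifold $W$ and the idea that $P$ is invisible over
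$\LS$, for which we give a direct reason. The rest is replaced by two
observations.
\begin{enumerate}
\item Kawauchi's inequality has an error term. If $\beta(L)\ge\beta(J)$ and $q$ is
the map $H_2(W;\Omega)\to H_2(W,X_L;\Omega)$, then a single exact sequence gives
\[
\beta(L)-\beta(J)+\rk q\le c .
\]
So equality in the theorem forces $q=0$, and no further dimensions are needed.
\item To find a metabolizer, one may first invert everything that is coprime to
one element annihilating the module. This turns $\LS$ into a principal ideal
domain, over which $q=0$ yields a metabolizer in a few lines.
\end{enumerate}
The tools behind these observations are classical. Studying the Blanchfield form
locally at prime elements is an old idea; see \cite{Bl57,Hi12}. The duality
argument over a principal ideal domain is the familiar one for slice knots, as in
\cite[Theorem~4.4]{COT03}, and a rank criterion for applying it to cobordisms
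appears in \cite[Section~4.5]{Ch14}. The specialization $t_i=1$ in
Lemma~\ref{lem:W} is an elementary commutative substitute for
\cite[Proposition~2.10]{COT03}. We prove what we use, and none of these results
is assumed.

Section~\ref{sec:bl} defines the Blanchfield form and carries out~(2).
Section~\ref{sec:clasp} establishes~(1) and deduces the theorem.

\subsection*{Conventions}
Links come with an orientation and an ordering of their components. Manifolds are
compact, oriented and smooth (but see Remark~\ref{rem:top}), and they may be
disconnected. The torsion submodule of a module $M$ is written $TM$.

\section{The Blanchfield form and its metabolizers}\label{sec:bl}

\subsection{Twisted homology}
Let $R$ be $\LS$, or a localization of $\LS$ at a multiplicative set that is
preserved by the involution. Then $R$ is a Noetherian unique factorization domain.

A \emph{manifold over $\Z^m$} is a manifold $Y$ with a homomorphism
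$H_1(Y;\Z)\to\Z^m$. For a link exterior $X_L$ we always use the linking numbers
with $L_1,\dots,L_m$. The cellular chains of the associated $\Z^m$-cover, tensored
over $\Lambda$ with $R$, form a finite complex $C_*(Y;R)$ of finitely generated
free modules. Its homology is $H_*(Y;R)$, and for an $R$-module $M$ the cohomology
of $\Hom_R(C_*(Y;R),M)$ is $H^*(Y;M)$. Pairs are treated in the same way.

Localization is exact, so a class with coefficients in $R$ is torsion if and only
if it vanishes over $\Omega$. Hence the Bockstein map of
$0\to R\to\Omega\to\Omega/R\to0$ is a surjection
\begin{equation}\label{eq:bock}
B\colon H^1(Y;\Omega/R)\twoheadrightarrow TH^2(Y;R).
\end{equation}

If $\dim Y=n$, then Poincar\'e duality is a conjugate-linear bijection
\[
H_k(Y,\partial Y;R)\to H^{n-k}(Y;R),\qquad x\mapsto x^*,
\]
compatible with localization. For $x\in H_k(Y;R)$ we write $x^*$ for the dual of
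its image in $H_k(Y,\partial Y;R)$. We use the two usual naturality properties
\begin{equation}\label{eq:nat}
(\partial w)^*=\pm\, w^*|_{\partial Y},\qquad (j_*x)^*|_X=x^* .
\end{equation}
Here $w\in H_k(Y,\partial Y;R)$, the map $j$ is the inclusion of a codimension
zero submanifold $X$ into a closed manifold, and $x\in H_k(X;R)$.

\subsection{Definition of the form}\label{sec:def}
Let $N$ be a $3$-manifold over $\Z^m$. Given $x,y\in TH_1(N;R)$, use
\eqref{eq:bock} to pick $\xi\in H^1(N;\Omega/R)$ with $B\xi=x^*$, and set
\[
\lambda^R_N(x,y)=\xi(y)\in\Omega/R .
\]
Two choices of $\xi$ differ by a class coming from $H^1(N;\Omega)$, and such a
class vanishes on the torsion element $y$. So $\lambda_N^R$ is a well-defined
sesquilinear form. We abbreviate $\lambda_N^{\LS}$ to $\lambda_N$.

An element of a $\LS$-module $M$ is \emph{pseudo-null} if its annihilator lies in
no proper principal ideal. These elements form a submodule $zM$, and one sets
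$\hat tM=TM/zM$. Every element of $\Omega/\LS$ has principal annihilator, so
pseudo-null elements pair trivially with everything under $\lambda_N$, on either
side. The \emph{Blanchfield form} $\Bl_L$ is the form that $\lambda_{X_L}$ induces
on $\hat tH_1(X_L;\LS)$.

\begin{remark}
This is the description used in \cite[Section~2.2]{Co18}. The one in \cite{BFP16}
sends a torsion class $[\alpha]\in H^2$ to $\Ext^1(H_1,R)$ by the universal
coefficient map, and then inverts the connecting isomorphism
$\Hom(TH_1,\Omega/R)\to\Ext^1(TH_1,R)$. To compare them, write
$\alpha=\tilde\xi\circ\partial$ with $\tilde\xi\colon C_1\to\Omega$. The universal
coefficient map pushes the extension $0\to\partial C_2\to Z_1\to H_1\to0$ forward
along $\tilde\xi\colon\partial C_2\to R$. The result is the image of
$\xi=\tilde\xi\bmod R$ under the connecting map. So the definitions agree, up to
conventions about signs and conjugation which have no effect on metabolizers.
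\end{remark}

\subsection{Reduction to a principal ideal domain}

\begin{lemma}\label{lem:pid}
For every $3$-manifold $N$ over $\Z^m$ there is a principal ideal domain $R$ as
above with the following property: if $\lambda_N^R$ is metabolic, then so is
$\lambda_N$.
\end{lemma}

\begin{proof}
The module $T=TH_1(N;\LS)$ is finitely generated, so it is annihilated by a
non-zero non-unit $d\in\LS$. Replacing $d$ by $d\,\overline d$, we arrange that
$d=\overline d$. Let $R$ be obtained from $\LS$ by inverting all elements coprime
to $d$.

Up to units, the primes of $R$ are the finitely many prime factors of $d$. Given
coprime $a,b\in R$, let $e$ be the product of the primes that do not divide $a$.
No prime divides $a+eb$, so this element is a unit. It follows that any two
elements of $R$ generate the same ideal as their greatest common divisor. Being
Noetherian, $R$ is a principal ideal domain.

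The module $TH_1(N;R)$ is the localization of $T$. Write $x'$ for the image in it
of $x\in T$. By naturality, $\lambda_N^R(x',y')$ is $\lambda_N(x,y)$ reduced modulo
$R$. Since $dy=0$, the value $\lambda_N(x,y)$ is represented by a fraction $a/d$
with $a\in\LS$. If $a/d\in R$, then $d$ divides $ua$ for some $u$ coprime to $d$,
and so $d$ divides $a$. Therefore
\begin{equation}\label{eq:iff}
\lambda_N(x,y)=0\iff\lambda_N^R(x',y')=0 .
\end{equation}

Now let $K$ be a metabolizer of $\lambda_N^R$, and put
$K_0=\{x\in T\mid x'\in K\}$. Each element of $K$ is a unit multiple of some $x'$
with $x\in K_0$. Thus \eqref{eq:iff} gives
\[
y\in K_0^\perp\iff y'\in K^\perp=K\iff y\in K_0 .\qedhere
\]
\end{proof}

\subsection{Boundaries of 4-manifolds}

\begin{proposition}\label{prop:met}
Let $W$ be a $4$-manifold over $\Z^m$ with boundary $N$. If the map
$H_2(W;\Omega)\to H_2(W,N;\Omega)$ is zero, then $\lambda_N$ is metabolic.
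\end{proposition}

\begin{proof}
Take $R$ as in Lemma~\ref{lem:pid}, and let $i\colon N\to W$ be the inclusion. It
suffices to show that
\[
K=\{y\in TH_1(N;R)\mid i_*y=0\}
\]
is a metabolizer of $\lambda_N^R$. By hypothesis,
$\partial\colon H_2(W,N;\Omega)\to H_1(N;\Omega)$ is injective. So a class
$w\in H_2(W,N;R)$ is torsion exactly when $\partial w$ is, and hence
$K=\partial\big(TH_2(W,N;R)\big)$.

By \eqref{eq:bock}, the duals $w^*$ of the torsion classes $w$ are exactly the
classes $B\xi$ with $\xi\in H^1(W;\Omega/R)$. If $w^*=B\xi$, then
$(\partial w)^*=\pm B(\xi|_N)$ by \eqref{eq:nat}, so
$\lambda_N^R(\partial w,y)=\pm\xi(i_*y)$. Consequently
\[
K^\perp=\{y\in TH_1(N;R)\mid \xi(i_*y)=0\text{ for all }\xi\in H^1(W;\Omega/R)\}.
\]
This clearly contains $K$.

Conversely, suppose that $v=i_*y\ne0$. As $R$ is a principal ideal domain,
$Rv\cong R/(a)$ for some $a\neq0$, and $v\mapsto 1/a$ embeds $Rv$ in $\Omega/R$.
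The module $\Omega/R$ is divisible, hence injective, so this embedding extends to
$C_1(W;R)/\partial C_2(W;R)$. The extension is a cocycle $\xi$ with $\xi(v)\ne0$.
Thus $y\notin K^\perp$.
\end{proof}

\section{The exterior of an immersed concordance}\label{sec:clasp}

Fix an immersed concordance $A=A_1\cup\dots\cup A_m$ from $L$ to $J$ with
$c=c(L,J)$ double points. We use the following notation.
\begin{itemize}
\item $M=S^3\times I$ and $M_1=S^3\times\{1\}$.
\item $F$ is the embedded surface that remains of $A$ after removing a small open
$4$-ball around each double point. The closures of these balls, together with a
thin normal disc bundle over $F$, form a regular neighbourhood $\nu A$.
\item $W$ is the closure of $M\setminus\nu A$, and $P=W\cap\nu A$.
\item $X=X_L\sqcup-X_J$. We orient $W$ so that $N=\partial W$ is $X\cup P$, glued
along the tori $\partial X=\partial P$.
\end{itemize}
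A loop $\gamma$ in $W$ bounds a $2$-chain in $M$. The intersection numbers of this
chain with $A_1,\dots,A_m$ depend only on the homology class of $\gamma$, because
$H_2(M;\Z)=0$. With the appropriate overall sign, they equal $\lk(\gamma,L_i)$ for
$\gamma\subset X_L$ and $\lk(\gamma,J_i)$ for $\gamma\subset X_J$. This makes $W$
a manifold over $\Z^m$, compatibly with $X_L$ and $X_J$, and a meridian of $A_i$
is sent to $t_i^{\pm1}$.

The theorem rests on two lemmas, one about $W$ and one about its boundary.

\begin{lemma}\label{lem:W}
We have $H_1(W,X_L;\Omega)=0$ and $\dim H_2(W,X_L;\Omega)\le c$. The same holds
with $J$ in place of $L$.
\end{lemma}

\begin{lemma}\label{lem:N}
The inclusion $j\colon X\to N$ induces an isometry from
$\lambda_X=\lambda_{X_L}\oplus-\lambda_{X_J}$ onto $\lambda_N$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:W}]
We first use untwisted rational coefficients. Duality, excision, the exact
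sequence of a triple with $H^*(M,M_1)=0$, and excision again give
\begin{align*}
H_k(W,X_L)&\cong H^{4-k}(W,P\cup X_J)\cong H^{4-k}(M,\nu A\cup M_1)\\
&\cong H^{3-k}(\nu A\cup M_1,M_1)\cong H^{3-k}(A,J).
\end{align*}
The space $A/J$ is a wedge of $m$ discs with $c$ disjoint pairs of points
identified, so it is homotopy equivalent to a wedge of $c$ circles. Hence
$H_1(W,X_L;\Q)=0$ and $H_2(W,X_L;\Q)\cong\Q^c$.

The twisted boundary maps $\partial_k$ of the pair $(W,X_L)$ are matrices over
$\Lambda$. Setting every $t_i=1$ turns them into the untwisted ones, and cannot
increase their ranks, since a vanishing minor stays zero. Over either field we
have $\dim H_k=\dim C_k-\rk\partial_k-\rk\partial_{k+1}$. Therefore
\[
\dim_\Omega H_k(W,X_L;\Omega)\le\dim_\Q H_k(W,X_L;\Q),
\]
which proves the statement for $L$. The argument for $J$ is identical.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:N}]
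Consider a product $Y\times S^1\subset W$, with $Y$ connected, whose circle factor
is a meridian of $A_i$. One full rotation of the circle lifts to a homotopy from
the identity of the cover to the deck transformation $t_i^{\pm1}$. So the unit
$t_i-1$ annihilates $H_*(Y\times S^1;\LS)$, and this homology vanishes.

Each component of $F$ is an oriented surface with non-empty boundary, so it has
trivial normal bundle. Hence $P$ is the union of $F\times S^1$ and one Hopf link
exterior $I\times S^1\times S^1$ for each double point, glued along tori. The
components of these pieces, the gluing tori and the components of $\partial P$ are
all products of the kind just considered. By the Mayer--Vietoris sequence
$H_*(P;\LS)=0$, and so $H_*(N,X;\LS)\cong H_*(P,\partial P;\LS)=0$. Thus $j_*$ is
an isomorphism on $H_1(-;\LS)$.

Finally let $x,y\in TH_1(X;\LS)$, and choose $\xi$ with $B\xi=(j_*x)^*$. Then
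$B(\xi|_X)=x^*$ by \eqref{eq:nat}, whence
$\lambda_N(j_*x,j_*y)=\xi(j_*y)=\lambda_X(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By symmetry we may assume that $\beta(L)\ge\beta(J)$. Lemma~\ref{lem:W} shows that
$H_1(X_J;\Omega)\to H_1(W;\Omega)$ is onto, so $\dim H_1(W;\Omega)\le\beta(J)$. The
exact sequence
\[
H_2(W;\Omega)\xrightarrow{\ q\ }H_2(W,X_L;\Omega)\to H_1(X_L;\Omega)\to
H_1(W;\Omega)
\]
and the bound $\dim H_2(W,X_L;\Omega)\le c$ now give
\[
\beta(L)\le(c-\rk q)+\beta(J).
\]
In particular $\beta(L)-\beta(J)\le c$.

If equality holds, then $q=0$. The map $H_2(W;\Omega)\to H_2(W,N;\Omega)$ factors
through $q$, so it vanishes as well. By Proposition~\ref{prop:met} and
Lemma~\ref{lem:N}, the form $\lambda_{X_L}\oplus-\lambda_{X_J}$ has a metabolizer
$K_0$. Pseudo-null elements pair trivially with everything, so they lie in
$K_0^\perp=K_0$. The quotient of $K_0$ by these elements is then a metabolizer of
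$\Bl_L\oplus-\Bl_J$.
\end{proof}

\begin{remark}
The proof identifies the metabolizer. A class lies in $K_0$ exactly when its image
$v\in H_1(W;\LS)$ is annihilated by an element coprime to $d$. Since $dv=0$, prime
avoidance shows that this is the same as $v$ being pseudo-null. So the metabolizer
is the kernel of the inclusion induced map
\[
\hat tH_1(X_L;\LS)\oplus\hat tH_1(X_J;\LS)\to\hat tH_1(W;\LS).
\]
\end{remark}

\begin{remark}\label{rem:top}
Smoothness was used only to construct $\nu A$ and to obtain finite chain
complexes. Locally flat surfaces in $4$-manifolds have normal bundles
\cite[Section~9.3]{FQ90}, and compact topological manifolds are homotopy
equivalent to finite complexes \cite{We77}. The same proof therefore applies to
locally flat immersed concordances.
\end{remark}

\begin{thebibliography}{CNT20}

\bibitem[Bl57]{Bl57}
R.~C. Blanchfield, \emph{Intersection theory of manifolds with operators with
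applications to knot theory}, Ann. of Math. (2) \textbf{65} (1957), 340--356.

\bibitem[BFP16]{BFP16}
M.~Borodzik, S.~Friedl and M.~Powell, \emph{Blanchfield forms and Gordian
distance}, J. Math. Soc. Japan \textbf{68} (2016), 1047--1080; arXiv:1409.8421.

\bibitem[Ch14]{Ch14}
J.~C. Cha, \emph{Symmetric Whitney tower cobordism for bordered 3-manifolds and
links}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3241--3273.

\bibitem[CCS26]{CCS26}
D.~Cimasoni, A.~Conway and G.~Simian, \emph{Algebraic concordance of links},
preprint (2026), arXiv:2607.25972.

\bibitem[COT03]{COT03}
T.~D. Cochran, K.~E. Orr and P.~Teichner, \emph{Knot concordance, Whitney towers
and $L^2$-signatures}, Ann. of Math. (2) \textbf{157} (2003), 433--519.

\bibitem[Co18]{Co18}
A.~Conway, \emph{An explicit computation of the Blanchfield pairing for arbitrary
links}, Canad. J. Math. \textbf{70} (2018), 983--1007; corrected version,
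arXiv:1706.00226.

\bibitem[CNT20]{CNT20}
A.~Conway, M.~Nagel and E.~Toffoli, \emph{Multivariable signatures, genus bounds
and $0.5$-solvable cobordisms}, Michigan Math. J. \textbf{69} (2020), 381--427.

\bibitem[FQ90]{FQ90}
M.~H. Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University
Press, 1990.

\bibitem[Hi12]{Hi12}
J.~A. Hillman, \emph{Algebraic invariants of links}, second edition, World
Scientific, 2012.

\bibitem[Ka14]{Ka14}
A.~Kawauchi, \emph{The Alexander polynomials of immersed concordant links}, Bol.
Soc. Mat. Mex. (3) \textbf{20} (2014), 559--578.

\bibitem[Ki15]{Ki15}
M.~H. Kim, \emph{Whitney towers, gropes and Casson--Gordon style invariants of
links}, Algebr. Geom. Topol. \textbf{15} (2015), 1813--1845.

\bibitem[We77]{We77}
J.~E. West, \emph{Mapping Hilbert cube manifolds to ANR's: a solution of a
conjecture of Borsuk}, Ann. of Math. (2) \textbf{106} (1977), 1--18.

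\end{thebibliography}

\end{document}
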